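\documentclass[11pt]{article}
\usepackage[top=1in,bottom=1in,left=1.15in,right=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Sol}{\mathsf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\nb}{\nabla}
\newcommand{\lec}{\lesssim}
\newcommand{\loc}{\mathrm{loc}}
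\newcommand{\uloc}{\mathrm{uloc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Global Navier--Stokes flows in intermediate spaces:\\ the full range and its sharpness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every divergence-free field in the intermediate spaces $\mathring F^2_{\al,\la}$ of Bradshaw, Chernobai and Tsai, $0\le\al\le1$, $0\le\la\le2$, generates a global local energy solution of the three dimensional Navier--Stokes equations. This removes the additional decay hypothesis from their theorem. The range is optimal. For $\al>0$ and $\la>2$ the norm can inflate instantly, and if also $\la\le\min(3,2/\al)$, some smooth data admit no solution in the corresponding energy class on any time interval. We also show that global existence in the Herz space $M^{2,2}$ fails when the vanishing condition at infinity is dropped.
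\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{NS}
\partial_tu-\Delta u+u\cdot\nb u+\nb p=0,\qquad \dv u=0,\qquad u(0)=u_0
\end{equation}
in $\R^3$ for data of infinite energy. Leray's global existence theorem \cite{Leray} has been extended to such data in two directions. Lemari\'e-Rieusset \cite{LR} treated $E^2$, the space of fields whose energy in $B(x,1)$ tends to zero as $|x|\to\infty$; see also \cite{KS}, and \cite{KT} for bounded local energy with decaying oscillation. Bradshaw, Kukavica and Tsai \cite{BKT} treated the Herz space $\mathring M^{2,2}$ of fields whose energy in $B_R=B(0,R)$ is $o(R^2)$. This space contains the weighted classes of \cite{FDLR,Che}. Bradshaw, Chernobai and Tsai \cite{BCT} connected the two theories by a scale of spaces, which we recall in a slightly more general form.

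\begin{defn}\label{def.space}
A \emph{radius function} is a map $\vr:\R^3\to[\frac18,\infty)$ with Lipschitz constant at most $\frac18$. For $\la\ge0$, the spaces $F_{\vr,\la}$ and $\cE_{\vr,\la}(T)$ are defined by the norms
\begin{align*}
\|f\|_{F_{\vr,\la}}^2&=\sup_{x}\frac1{\vr(x)^\la}\int_{B(x,\vr(x))}|f|^2,\\
\|u\|_{\cE_{\vr,\la}(T)}^2&=\sup_{0\le t<T}\|u(t)\|_{F_{\vr,\la}}^2+\sup_x\frac1{\vr(x)^\la}\int_0^T\!\!\int_{B(x,\vr(x))}|\nb u|^2 ,
\end{align*}
and $\mathring F_{\vr,\la}$ is the closure of $C_c^\infty$ in $F_{\vr,\la}$. When
\[
\vr(x)=r_x:=\tfrac18\max(1,|x|)^\al,\qquad 0\le\al\le1,
\]
we write $F^2_{\al,\la}$, $\mathring F^2_{\al,\la}$ and $\cE_{\al,\la}(T)$.
\end{defn}

Thus $F^2_{0,\la}=L^2_\uloc$, $\mathring F^2_{0,\la}=E^2$, $F^2_{1,2}=M^{2,2}$ and $\mathring F^2_{1,2}=\mathring M^{2,2}$. We use the notion of solution from \cite{BKT,BCT}. For a ball $B$ with center $x_B$, let $B^*$ and $B^{**}$ be its dilates by $\frac98$ and $\frac54$, and put $\cK_{ab}=\partial_a\partial_b(4\pi|x|)^{-1}$.

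\begin{defn}\label{def.sol}
A pair $(u,p)$ is a \emph{local energy solution} of \eqref{NS} on $[0,T)$ if:
\begin{enumerate}[(i)]
\item $u\in L^\infty(0,T;L^2(B_R))$ for all $R$, $\nb u\in L^2_\loc(\R^3\times[0,T))$, $p\in L^{3/2}_\loc(\R^3\times[0,T))$, and the equations hold in the sense of distributions;
\item $t\mapsto u(t)$ is weakly continuous in $L^2_\loc$ on $[0,T)$, and $u(t)\to u_0$ in $L^2_\loc$ as $t\to0$;
\item for all $0\le\phi\in C_c^\infty(\R^3\times(0,T))$,
\[
2\iint|\nb u|^2\phi\le\iint|u|^2(\partial_t\phi+\Delta\phi)+(|u|^2+2p)\,u\cdot\nb\phi;
\]
\item for every ball $B$ there is $p_B\in L^{3/2}(0,T)$ such that on $B^*\times(0,T)$
\begin{equation}\label{pdec}
\begin{split}
p-p_B={}&-\tfrac13|u|^2+\mathrm{p.v.}\!\int_{B^{**}}\cK_{ab}(x-y)\,u_au_b\,dy\\
&+\int_{\R^3\setminus B^{**}}[\cK_{ab}(x-y)-\cK_{ab}(x_B-y)]\,u_au_b\,dy .
\end{split}
\end{equation}
\end{enumerate}
The solution is \emph{global} if this holds for every $T<\infty$.
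\end{defn}

As usual, (ii) and (iii) imply that for every $t<T$ and $0\le\phi\in C_c^\infty(\R^3)$,
\begin{equation}\label{LEI}
\int|u(t)|^2\phi+2\int_0^t\!\!\int|\nb u|^2\phi\le\int|u_0|^2\phi+\int_0^t\!\!\int|u|^2\Delta\phi+(|u|^2+2p)\,u\cdot\nb\phi .
\end{equation}
By a \emph{Leray solution} we mean a global local energy solution with $u\in L^\infty_tL^2_x$, $\nb u\in L^2_tL^2_x$ and $p=R_aR_b(u_au_b)$, where $R_a$ are the Riesz transforms. One exists for each $u_0$ in $L^2_\sigma$, the space of divergence-free $L^2$ fields \cite{CKN,LR}.

For $0\le\la\le2$ and divergence-free $u_0\in\mathring F^2_{\al,\la}$, \cite[Theorem 1.3]{BCT} provides a solution for a short time. For $\al>0$, that solution is shown to be global if $(3-\la)\al\ge1$, and otherwise only under an additional decay hypothesis. In both cases the datum lies in $\mathring M^{2,2}$, as is pointed out there. Our main theorem removes the additional hypothesis.

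\begin{thm}[Global existence]\label{thm.main}
Let $0\le\al\le1$ and $0\le\la\le2$. Let $u_0\in F^2_{\al,\la}$ be divergence-free, with
\begin{equation}\label{van}
\lim_{|x|\to\infty}\frac1{r_x^2}\int_{B(x,r_x)}|u_0|^2=0 .
\end{equation}
Then \eqref{NS} has a global local energy solution which belongs to $\cE_{\al,\la}(T)$ for every $T<\infty$.

Condition \eqref{van} holds for every $u_0\in\mathring F^2_{\al,\la}$. If $\al>0$ and $\la<2$, it holds for every $u_0\in F^2_{\al,\la}$.
\end{thm}

The particular form of $r_x$ plays no role in the main estimate.

\begin{thm}[Arbitrary radius functions]\label{thm.gen}
Let $\vr$ be a radius function, and let $u_0$ lie in the closure of $L^2_\sigma$ in $F_{\vr,2}$. Then \eqref{NS} has a global local energy solution with $u\in\cE_{\vr,2}(T)$ for all $T<\infty$ and $u(t)\in\mathring F_{\vr,2}$ for all $t$.
\end{thm}

\emph{Comments on Theorems \ref{thm.main} and \ref{thm.gen}:}
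\begin{enumerate}
\item For $0<\al<1$ we obtain global solutions for data outside $L^2_\uloc+M^{2,2}$. Take the points $x_i$ of Lemma \ref{lem.cover} and a nonzero divergence-free $w\in C_c^\infty(B_{1/160})$, and put
\[
u_0=\sum_i\frac{r_{x_i}}{\log(2+|x_i|)}\,w(\cdot-x_i)\in\mathring F^2_{\al,2}.
\]
After subtracting any element of $L^2_\uloc$, the energy in $B_R$ is still $\gtrsim R^{3-\al}/\log^2R$ for large $R$.
\item The cases $\al=0$ and $\al=1$ give the global existence theorems of \cite{LR} and \cite{BKT}. Here both follow from one estimate, with no use of regularity theory. The class of \cite{KT} contains nonzero constants and is not covered.
\item Theorem \ref{thm.gen} needs no symmetry or monotonicity of $\vr$. The Lipschitz condition corresponds to the condition $|\nb\Phi|\lec\Phi^{3/2}$ on the weight $\Phi=\vr^{-2}$ in the weighted $L^2$ theory of \cite{FDLR2}.
\item The statement in \cite{BCT} also lists continuity in time with values in $F^2_{\al,\la}$. We claim only boundedness and weak continuity, which is what the compactness argument yields, there as well as here.
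\end{enumerate}

In \cite{BCT} the supremum of the normalized local energies obeys a cubic integral inequality, so a single region of large energy can limit the existence time. We estimate instead the total energy \emph{in excess} of a threshold $\theta(t)\vr^2$ per ball. Moving energy between two balls that are both above the threshold does not change the excess. The flux between any other two neighboring balls, pressure included, is linear in the larger energy once dissipation is used. The excess therefore obeys a \emph{linear} inequality (Theorem \ref{thm.excess}).

Separating a small part from a part of finite energy is an idea of Calder\'on \cite{Cal} and Lemari\'e-Rieusset \cite{LR}. They evolve the small part as a regular solution. This is not available for data as in Comment 1, and we split only the energy, not the solution.

\subsection{Sharpness}

The restriction $\la\le2$ enters \cite{BCT} through the method of proof. We show that it is a property of the equations.

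\begin{thm}[Ill-posedness]\label{thm.ill}\
\begin{enumerate}[(a)]
\item Let $0<\al\le1$ and $\la>2$. For every $\delta>0$ there is a smooth $u_0\in L^2_\sigma$ with $\|u_0\|_{F^2_{\al,\la}}\le\delta$ whose Leray solution is unique and smooth, and satisfies $\|u(t)\|_{F^2_{\al,\la}}>1/\delta$ at some time $t<\delta$.
\item Let $0<\al<1$ and $2<\la\le\min(3,2/\al)$. There are smooth divergence-free $u_0\in\mathring F^2_{\al,\la}$, of arbitrarily small norm, for which \eqref{NS} has no local energy solution in $\cE_{\al,\la}(T)$ for any $T>0$.
\item There is a constant $C_*$ such that, for every $A>0$, some smooth divergence-free $u_0$ with $\|u_0\|^2_{F^2_{1,2}}\le A$ has no local energy solution in $\cE_{1,2}(C_*A^{-2})$.
\end{enumerate}
\end{thm}

No symmetry is assumed of the solutions excluded in (b) and (c). Part (c) shows that \eqref{van} cannot be dropped in $M^{2,2}$, even for small data. It also shows that the time of order $A^{-2}$ in the a priori bound \cite[Theorem 4.5]{BCT} is optimal.

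Two questions are left open. We do not know whether \eqref{van} can be dropped when $\la=2$ and $0\le\al<1$; for $\al=0$ this is the problem of global existence in $L^2_\uloc$. For $\la>\min(3,2/\al)$ we prove norm inflation but not nonexistence.

The counterexamples are built from fast Hill vortices. A vortex of unit size and energy $r^\la$ has speed $r^{\la/2}$, so for $\la>2$ it crosses a ball of radius $r$ in a very short time. We make many such vortices arrive in the same ball. Orbital stability of Hill's vortex for the Euler equations is due to Choi \cite{Choi}. Vortices moving apart are treated in \cite{Sim} and, for planar dipoles, in \cite{AJY}; thin viscous rings are treated in \cite{GS}. We need a statement for viscous vortices which approach one another (Proposition \ref{prop.train}). Its proof uses the five dimensional formulation of \cite{Ni,AF}. In that formulation Hill's vortex is the extremal of the Riesz rearrangement inequality, a fact also used in \cite{AW}.

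\medskip
Section \ref{sec2} collects properties of the spaces. Section \ref{sec3} estimates the pressure and the energy flux, and Section \ref{sec4} derives the a priori bounds. Theorems \ref{thm.main} and \ref{thm.gen} are proved in Section \ref{sec5}. Section \ref{sec6} concerns Hill's vortices, and Section \ref{sec7} proves Theorem \ref{thm.ill}.

\section{The intermediate spaces}\label{sec2}

Fix a radius function $\vr$. Unless indicated otherwise, the implicit constants in Sections \ref{sec2}--\ref{sec4} do not depend on $\vr$.

\begin{lem}[Covering]\label{lem.cover}
There are countably many points $x_i$ and smooth functions $\psi_i\ge0$ with the following properties. Put $\vr_i=\vr(x_i)$, $\cB_i=B(x_i,\vr_i)$, $\chi_i=\psi_i^2$, and write $i\sim j$ if $B(x_i,2\vr_i)\cap B(x_j,2\vr_j)\ne\emptyset$.
\begin{enumerate}[(a)]
\item The balls $B(x_i,\vr_i/20)$ are disjoint, $\supp\psi_i\subset\cB_i$, $\sum_i\chi_i=1$, and $|\nb^k\psi_i|\lec\vr_i^{-k}$ for $k\le2$.
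\item If $i\sim j$ then $\vr_i\le2\vr_j$. For each $i$ there are at most $N_0$ indices $j\sim i$, where $N_0$ is universal.
\item For $1\le a\le3$ we have $\sum_{j\not\sim i}\vr_j^a|x_i-x_j|^{-4}\lec\vr_i^{-1}$. If $\vr(x)=r_x$, the sum is $\lec\vr_i^{a-4}$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a maximal disjoint family of balls $B(x_i,\vr_i/20)$. For any $x$, the ball $B(x,\vr(x)/20)$ meets one of them, and then the Lipschitz bound gives $|x-x_i|<\vr_i/9$. If $i\sim j$, then $|\vr_i-\vr_j|\le\frac14(\vr_i+\vr_j)$. This and a comparison of volumes give (b). For (a), let $0\le\beta\in C_c^\infty(B_1)$ equal $1$ on $B_{1/2}$, and put $\beta_i=\beta((\cdot-x_i)/\vr_i)$ and $\psi_i=\beta_i(\sum_j\beta_j^2)^{-1/2}$.

By disjointness, the sum in (c) is bounded by a constant times
\[
\int_{|y-x_i|>\vr_i}\vr(y)^{a-3}|y-x_i|^{-4}\,dy ,
\]
which is $\lec\vr_i^{-1}$ because $\vr\ge\frac18$. If $\vr(x)=r_x$, then $r_y\ge\vr_i/2$ unless $|x_i|\ge1$ and $|y|<|x_i|/2$. In that exceptional region $r_y\ge\vr_i|y|/|x_i|$, so it contributes $\lec\vr_i^{a-3}|x_i|^{-1}\lec\vr_i^{a-4}$.
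\end{proof}

Each ball $B(x,\vr(x))$ meets a bounded number of the $\cB_i$, all of comparable radius. Hence
\begin{equation}\label{equiv}
\sup_i\vr_i^{-\la}\!\int\chi_i|f|^2\le\|f\|^2_{F_{\vr,\la}}\le C_\la\sup_i\vr_i^{-\la}\!\int\chi_i|f|^2 .
\end{equation}
Summing over the balls that meet $B_R$ and comparing volumes, we get
\begin{equation}\label{growth}
\int_{B_R}|f|^2\le C_\vr R^3\|f\|^2_{F_{\vr,\la}}\qquad(R\ge1,\ 0\le\la\le3).
\end{equation}

Let $d$ be the distance in the connected graph defined by $\sim$, and let $K=8N_0$. To a finite set $S$ of indices we attach the weights
\[
c_i^S=K^{-d(i,S)},\qquad\text{with } c_i^\emptyset=0 .
\]
They equal $1$ on $S$, and $c_i^S\le Kc_j^S$ when $i\sim j$. At most $N_0^n$ indices $j$ have $d(i,j)=n$, and for these $\vr_j\le2^n\vr_i$. Therefore
\begin{equation}\label{wsum}
\sum_jK^{-d(i,j)}\vr_j^\la\le2\vr_i^\la\qquad(0\le\la\le2).
\end{equation}

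The next lemma is a variant of \cite[Lemmas 2.4 and 2.5]{BCT}, with the Leray projection in place of the Bogovskii operator.

\begin{lem}[Approximation]\label{lem.approx}
If $u_0$ is as in Theorem \ref{thm.main}, there are $u_0^k\in L^2_\sigma$ which are bounded in $F^2_{\al,\la}$ and converge to $u_0$ in $F^2_{\al,2}$.
\end{lem}

\begin{proof}
For large $R$, let $\eta_R$ be a standard cutoff with $\one_{B_R}\le\eta_R\le\one_{B_{2R}}$. The Leray projection of $\eta_Ru_0$ is $\eta_Ru_0-w$, where $w=\nb\Delta^{-1}(u_0\cdot\nb\eta_R)$. Let $\mu\in\{\la,2\}$ and $\delta=\|u_0\one_{\{|y|\ge R\}}\|_{F^2_{\al,\mu}}$. This quantity is bounded in $R$, and for $\mu=2$ it tends to $0$ by \eqref{van}. So it suffices to prove $\|w\|_{F^2_{\al,\mu}}\lec\delta$.

Put $h=|u_0|\one_{B_{2R}\setminus B_R}$ and $\rho=R^\al/2$. The integral of $h^2$ over any ball of radius $\rho$ is $\lec\delta^2\rho^\mu$, and
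\[
|w(x)|\lec R^{-1}\int h(y)\,|x-y|^{-2}\,dy .
\]
The part of the integral with $|x-y|\le\rho$ vanishes unless $R/2\le|x|\le3R$, where $r_x\approx\rho$. By Young's inequality its $L^2$ norm on a ball of radius $\approx\rho$ is $\lec R^{-1}\rho\,\delta\rho^{\mu/2}\lec\delta\rho^{\mu/2}$. The averages of $h$ at scale $\rho$ are $\lec\delta\rho^{(\mu-3)/2}$, so the remaining part is
\[
\lec\delta\rho^{(\mu-3)/2}(1+|x|/R)^{-2}\lec\delta\, r_x^{(\mu-3)/2},
\]
where we used $r_x\lec\rho(1+|x|/R)$. Both parts have norm $\lec\delta$.
\end{proof}

\section{Pressure and flux estimates}\label{sec3}

Let $(u,p)$ be a Leray solution. We work at a time at which $u\in H^1$, and set
\[
E_i=\int\chi_i|u|^2,\qquad e_i=\frac{E_i}{\vr_i^2},\qquad D_i=\int\chi_i|\nb u|^2,\qquad H_i=\|\psi_iu\|_{L^6}^2 .
\]
The Sobolev inequality gives
\begin{equation}\label{Hi}
H_i\lec D_i+\sum_{k\sim i}E_k .
\end{equation}
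The energy flux into $\cB_i$ is
\[
J_i=\int|u|^2\Delta\chi_i+(|u|^2+2p)\,u\cdot\nb\chi_i .
\]
We decompose the pressure according to its source. Let
\[
q_j=\chi_j|u|^2+2R_aR_b(\chi_ju_au_b),\qquad J_{ij}=\int q_j\,u\cdot\nb\chi_i .
\]
Then $\sum_jq_j=|u|^2+2p$ in $L^{3/2}$. Also $q_ju\in L^1$, $\sum_i|\nb\chi_i|\lec1$ and $\sum_i\nb\chi_i=0$. Hence
\begin{equation}\label{cancel}
J_i=\int|u|^2\Delta\chi_i+\sum_jJ_{ij},\qquad\qquad\sum_iJ_{ij}=0 .
\end{equation}

\begin{lem}[Flux between two balls]\label{lem.pair}
We have
\begin{align}
|J_{ij}|&\lec\min(e_i,e_j)^{1/2}\,E_j^{1/4}(H_i+H_j)^{3/4}&&\text{if }i\sim j,\label{near}\\
|J_{ij}|&\lec\vr_i^{3/2}E_i^{1/2}\,E_j\,|x_i-x_j|^{-4}&&\text{if }i\not\sim j.\label{far}
\end{align}
\end{lem}

\begin{proof}
The Calder\'on--Zygmund inequality gives $\|q_j\|_s\lec\|\psi_ju\|_{2s}^2$ for $s=2$ and $s=6/5$. Also $|\nb\chi_i|\lec\psi_i/\vr_i$. If $i\sim j$, we apply H\"older's inequality in two ways and interpolate between $L^2$ and $L^6$:
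\begin{align*}
|J_{ij}|&\lec\vr_i^{-1}\|\psi_ju\|_4^2\,\|\psi_iu\|_2\le e_i^{1/2}E_j^{1/4}H_j^{3/4},\\
|J_{ij}|&\lec\vr_i^{-1}\|\psi_ju\|_{12/5}^2\,\|\psi_iu\|_6\le\vr_i^{-1}E_j^{3/4}H_j^{1/4}H_i^{1/2}\lec e_j^{1/2}E_j^{1/4}H_j^{1/4}H_i^{1/2}.
\end{align*}
This proves \eqref{near}. If $i\not\sim j$, then $|x-y|\ge\frac12|x_i-x_j|$ for $x\in\cB_i$ and $y\in\cB_j$. On $\cB_i$ we have $q_j=2\cK_{ab}*(\chi_ju_au_b)$, so $|\nb q_j|\lec E_j|x_i-x_j|^{-4}$ there. Since $\dv u=0$, we have $J_{ij}=-\int\chi_iu\cdot\nb q_j$, and \eqref{far} follows.
\end{proof}

Summing these bounds with the help of \eqref{Hi} and Lemma \ref{lem.cover}(c), we obtain
\begin{equation}\label{abs}
\sum_{i,j}|J_{ij}|\lec\|u\|_{L^2}\|u\|_{H^1}^2 .
\end{equation}
In particular $\sum_i|J_i|$ is locally integrable in time. In the next lemma no bound is assumed on the energies $E_i$ with $i\in S$.

\begin{lem}[Weighted flux]\label{lem.flux}
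Let $S$ be finite and $c_i=c_i^S$. If $e_i\le M$ for all $i\notin S$, then
\[
\sum_ic_i(J_i-D_i)\le C(1+M^2)\sum_ic_iE_i+C\cR_S,
\]
where $C$ is universal and
\[
\cR_S=\sum_ic_i\,\vr_i^{3/2}E_i^{1/2}\sum_{j\notin S,\ j\not\sim i}\frac{E_j}{|x_i-x_j|^4}.
\]
\end{lem}

\begin{proof}
By \eqref{cancel} and \eqref{abs},
\[
\sum_ic_iJ_i=\sum_ic_i\int|u|^2\Delta\chi_i+\sum_{i,j}(c_i-c_j)J_{ij}.
\]
Neighboring weights are comparable, so the first sum on the right is $\lec\sum c_iE_i$.

Let $i\sim j$. If $c_i\ne c_j$, one of the two indices is outside $S$, so $\min(e_i,e_j)\le M$. By \eqref{near}, H\"older's inequality and \eqref{Hi}, these pairs contribute at most
\[
CM^{1/2}\Big(\sum c_jE_j\Big)^{1/4}\Big(\sum c_j(D_j+E_j)\Big)^{3/4}\le\sum c_jD_j+C(1+M^2)\sum c_jE_j .
\]

Let $i\not\sim j$. The index with the smaller weight is outside $S$, so
\[
|c_i-c_j|\le c_i\one_{\{j\notin S\}}+c_j\one_{\{i\notin S\}} .
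\]
By \eqref{far}, the first term contributes at most $C\cR_S$. By Lemma \ref{lem.cover}(c), the second contributes at most
\[
CM^{1/2}\sum_jc_jE_j\sum_{i\not\sim j}\vr_i^{5/2}|x_i-x_j|^{-4}\lec M^{1/2}\sum_jc_jE_j .\qedhere
\]
\end{proof}

\section{A priori bounds}\label{sec4}

The functions $E_i$ need not be continuous in time, so we use the absolutely continuous majorants
\[
G_i(t)=E_i(0)+\int_0^t(J_i-D_i)\,ds .
\]
By \eqref{LEI} and \eqref{abs},
\begin{equation}\label{Gi}
G_i(t)\ge E_i(t)+\int_0^tD_i\,ds,\qquad\qquad\sum_i\sup_{t\le T}G_i(t)<\infty\quad(T<\infty).
\end{equation}

\begin{thm}[Excess energy]\label{thm.excess}
There is a universal constant $C_1$ with the following property. Let $u$ be a Leray solution, let $\theta_0>0$ and $\theta(t)=\theta_0e^{2C_1t}$, and suppose $\theta(T)\le1$. Then for $0\le t\le T$,
\begin{equation}\label{excess}
\sum_i\Big(E_i(t)+\int_0^tD_i\,ds-2\theta(t)\vr_i^2\Big)_+\le e^{C_1t}\sum_i\big(E_i(0)-\theta_0\vr_i^2\big)_+ .
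\end{equation}
\end{thm}

\begin{proof}
By \eqref{Gi} and $\vr_i\ge\frac18$, there is a finite set $I_0$ such that $G_i\le\theta_0\vr_i^2$ on $[0,T]$ for all $i\notin I_0$. Define
\[
\cX_S(t)=\sum_ic_i^S\big(G_i(t)-\theta(t)\vr_i^2\big),\qquad\cX(t)=\max_{S\subset I_0}\cX_S(t).
\]
The series converge by \eqref{wsum} and \eqref{Gi}. Each $\cX_S$ is absolutely continuous and can be differentiated termwise, by \eqref{abs}. As a maximum of finitely many such functions, $\cX$ is absolutely continuous, and for almost every $t$ we have $\cX'(t)=\cX_S'(t)$ for a set $S$ attaining the maximum at time $t$. Fix such $t$ and $S$.

We claim that
\begin{equation}\label{low}
G_i(t)\le4\theta(t)\vr_i^2\qquad\text{for all }i\notin S .
\end{equation}
This is clear if $i\notin I_0$. If $i\in I_0\setminus S$, adding $i$ to $S$ increases $c_i$ by at least $\frac12$, and increases each $c_j$ by an amount between $0$ and $K^{-d(i,j)}$. Since $G_j\ge0$, maximality and \eqref{wsum} give
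\[
0\ge\cX_{S\cup\{i\}}-\cX_S\ge\tfrac12G_i-2\theta\vr_i^2 ,
\]
which is \eqref{low}.

We can thus apply Lemma \ref{lem.flux} with $M=4\theta\le4$. By \eqref{low} and Lemma \ref{lem.cover}(c),
\[
\cR_S\lec\theta\sum_ic_i\vr_i^{1/2}E_i^{1/2}\lec\sum_ic_i(E_i+\theta\vr_i^2).
\]
So there is a universal $C_1$ with $\sum c_iG_i'\le C_1\sum c_i(G_i+\theta\vr_i^2)$. Using $\theta'=2C_1\theta$, we conclude that
\[
\cX'(t)\le C_1\sum_ic_i(G_i+\theta\vr_i^2)-2C_1\theta\sum_ic_i\vr_i^2=C_1\cX(t).
\]
Therefore $\cX(t)\le e^{C_1t}\cX(0)$, and $\cX(0)\le\sum_i(E_i(0)-\theta_0\vr_i^2)_+$ because $0\le c_i\le1$.

Finally, take $S=\{i:G_i(t)>2\theta(t)\vr_i^2\}\subset I_0$. By \eqref{wsum} we have $\sum_jc_j^S\vr_j^2\le2\sum_{i\in S}\vr_i^2$. Hence $\cX(t)\ge\sum_{i\in S}(G_i-2\theta\vr_i^2)$, and \eqref{excess} follows from \eqref{Gi}.
\end{proof}

Once the norm with $\la=2$ is controlled, the norms with smaller $\la$ satisfy a linear estimate.

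\begin{lem}[Persistence]\label{lem.persist}
Let $0\le\al\le1$ and $0\le\la\le2$, and let $u$ be a Leray solution with $\|u\|^2_{\cE_{\al,2}(T)}\le M$. Then $\|u\|_{\cE_{\al,\la}(T)}\le C(M,T)\|u_0\|_{F^2_{\al,\la}}$.
\end{lem}

\begin{proof}
Take $\vr(x)=r_x$, and let $Y(t)=\sup_i\vr_i^{-\la}G_i(t)$, which is bounded on $[0,T]$ by \eqref{Gi}. Fix $k$ and apply Lemma \ref{lem.flux} with $S=\{k\}$. We have $E_j\le M\vr_j^2$ and $E_j\le Y\vr_j^\la$, hence $E_j\le(MY)^{1/2}\vr_j^{1+\la/2}$. The second part of Lemma \ref{lem.cover}(c) and \eqref{wsum} give
\[
\cR_S\lec\sum_ic_i\,\vr_i^{3/2}\,Y^{1/2}\vr_i^{\la/2}\,(MY)^{1/2}\vr_i^{\la/2-3}\lec M^{1/2}Y\vr_k^\la .
\]
Also $\sum c_iE_i\le2Y\vr_k^\la$. Therefore
\[
G_k(t)\le\sum_ic_iG_i(t)\le\vr_k^\la\Big(2Y(0)+C(M)\int_0^tY\,ds\Big).
\]
Take the supremum over $k$ and use Gr\"onwall's inequality, \eqref{Gi} and \eqref{equiv}.
\end{proof}

\section{Global existence of weak solutions}\label{sec5}

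The following compactness argument is standard; compare \cite{BKT,BCT}. We include it because Section \ref{sec7} also needs it for solutions of infinite energy.

\begin{lem}[Compactness]\label{lem.compact}
Let $0\le\la\le3$ and $T<\infty$. Let $u^k$ be local energy solutions with $\|u^k\|_{\cE_{\vr,\la}(T)}\le M$ whose data converge to $u_0$ in $L^2_\loc$. Then there is a local energy solution $u$ with datum $u_0$ such that, along a subsequence, $u^k(t)\rightharpoonup u(t)$ in $L^2_\loc$ for every $t$, and $\nb u^k\rightharpoonup\nb u$ in $L^2(B_R\times(0,T))$ for every $R$. In particular $\|u\|_{\cE_{\vr,\la}(T)}\le M$.
\end{lem}

\begin{proof}
Let $P_B[u]$ denote the right side of \eqref{pdec}. For large $\rho$, the contribution of $|y|>\rho$ to $P_B[u^k]$ is $O(1/\rho)$ on $B^*\times(0,T)$, uniformly in $k$, by \eqref{growth}. The rest is a bounded linear function of $u^k\otimes u^k\in L^{3/2}(B_\rho\times(0,T))$ with values in $L^{3/2}(B^*\times(0,T))$. Normalize $p^k(t)$ to have mean zero on $B_1$. Then on each $B_R\times(0,T)$, the sequence $u^k$ is bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^{10/3}$, $p^k$ is bounded in $L^{3/2}$, and $\partial_tu^k$ is bounded in $L^{3/2}_tH^{-2}_x$.

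The Aubin--Lions and Arzel\`a--Ascoli theorems give a subsequence with the stated weak convergence and a weakly continuous limit $u$, such that $u^k\to u$ in $L^3(B_R\times(0,T))$ for all $R$. By the first paragraph, $P_B[u^k]\to P_B[u]$ in $L^{3/2}(B^*\times(0,T))$ for every $B$. Hence $p^k$ converges in each $L^{3/2}(B_R\times(0,T))$ to a pressure satisfying \eqref{pdec}. The equations, Definition \ref{def.sol}(iii) and \eqref{LEI} pass to the limit. From \eqref{LEI} we get $\limsup_{t\to0}\int|u(t)|^2\phi\le\int|u_0|^2\phi$. Together with weak continuity, this gives $u(t)\to u_0$ in $L^2_\loc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.gen}]
Let $u_0^k\in L^2_\sigma$ converge to $u_0$ in $F_{\vr,2}$, and let $u^k$ be Leray solutions with these data. Fix $T$ and $0<\theta_0\le e^{-2C_1T}$. Choose $k_0$ so that $\|u_0^k-u_0^{k_0}\|^2_{F_{\vr,2}}\le\theta_0/2$ for $k\ge k_0$. For such $k$,
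\[
\int\chi_i|u_0^k|^2\le\theta_0\vr_i^2+2\int\chi_i|u_0^{k_0}|^2 .
\]
So the right side of \eqref{excess} for $u^k$ is at most $2e^{C_1T}\|u_0^{k_0}\|_{L^2}^2$, independently of $k$. By \eqref{equiv}, the sequence $u^k$ is bounded in $\cE_{\vr,2}(T)$. Since $T$ is arbitrary, Lemma \ref{lem.compact} and a diagonal argument give a global local energy solution $u$ lying in every $\cE_{\vr,2}(T)$.

By lower semicontinuity, the left side of \eqref{excess} is finite for $u$. Thus $\int\chi_i|u(t)|^2\le3\theta(t)\vr_i^2$ for all but finitely many $i$. As $\theta_0$ can be taken arbitrarily small, $u(t)\in\mathring F_{\vr,2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Run the preceding proof with $\vr(x)=r_x$ and the data $u_0^k$ of Lemma \ref{lem.approx}. The solutions $u^k$ are bounded in $\cE_{\al,2}(T)$, and hence in $\cE_{\al,\la}(T)$ by Lemma \ref{lem.persist}. The limit inherits this bound. The last two assertions of the theorem hold because $r_x^{\la-2}$ is bounded, and tends to $0$ at infinity if $\al>0$ and $\la<2$.
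\end{proof}

\section{Trains of Hill's vortices}\label{sec6}

In this section the viscosity is a parameter $0<\nu\le1$. We use cylindrical coordinates $(r,\vartheta,z)$ in $\R^3$. A function of $(r,z)$ is also regarded as a function of $X=(y,z)\in\R^4\times\R$, with $r=|y|$. Integrals in this section are over $\R^5$ unless stated otherwise. We write $\BB(z_0,a)$ for the ball in $\R^5$ with center $(0,z_0)$ and radius $a$.

Let $\Gamma(X)=(8\pi^2|X|^3)^{-1}$ be the fundamental solution of $-\Delta$ in $\R^5$. For $\xi=\xi(r,z)$ put
\[
\Phi=\Gamma*\xi,\qquad v[\xi]=-r\partial_z\Phi\,e_r+(2\Phi+r\partial_r\Phi)\,e_z,\qquad\cD(\xi)=\int\xi\,\Phi\,dX .
\]
Then $v[\xi]$ is the divergence-free field in $\R^3$ with vorticity $r\xi e_\vartheta$, and
\begin{equation}\label{dict}
\int_{\R^3}|v[\xi]|^2dx=\frac1\pi\cD(\xi),\qquad\int_{\R^3}|\nb v[\xi]|^2dx=\frac1\pi\int\xi^2\,dX .
\end{equation}

Let $\cC$ be the set of nonnegative $\xi\in C_c^\infty(\R^5)$ which depend only on $(r,z)$. We use two known results. The first is the global regularity of axisymmetric flows without swirl \cite{Lad,UY,LMNP}. For $\xi_0\in\cC$, the Navier--Stokes equations with viscosity $\nu$ and datum $v[\xi_0]$ have a solution $v\in C([0,\infty);H^k)$ for all $k$. It has the form $v=v[\xi(t)]$, where
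\begin{equation}\label{xi}
\partial_t\xi+v^r\partial_r\xi+v^z\partial_z\xi=\nu\Delta_{\R^5}\xi .
\end{equation}
The drift is bounded on finite time intervals. Hence $\xi$ decays rapidly in space and is continuous in time with values in $L^1(\R^5)$. If $\xi_0\le1$, the maximum principle gives $0\le\xi\le1$.

The second is the quantitative Riesz inequality of Frank and Lieb \cite[Theorem 4]{FL}, in dimension $5$ with exponent $3$. Define $c_H$ by $\cD(\one_\BB)=c_H|\BB|^{7/5}$ for balls $\BB$. There is $c>0$ such that, if $0\le\xi\le1$ and $\int\xi=m>0$, then
\begin{equation}\label{FL}
\cD(\xi)\le c_Hm^{7/5}-c\,m^{-3/5}\inf_{|\BB|=m}\|\xi-\one_\BB\|_{L^1}^2 ,
\end{equation}
where the infimum is over all balls of volume $m$ in $\R^5$.

The mass $\int\xi\,dX$ is a multiple of the fluid impulse. We will see that on large scales it is transported with the velocity
\[
b[\xi](X)=v^z[\xi](X)+3\int\frac{(z-z')^2}{|X-X'|^2}\,\Gamma(X-X')\,\xi(X')\,dX' .
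\]

\begin{lem}[Velocity bound]\label{lem.vel}
If $h=h(r,z)$, $|h|\le1$ and $\int|h|\le m$, then
\[
\Gamma*|h|+|v[h]|+|b[h]|\lec m^{2/5}.
\]
\end{lem}

\begin{proof}
Splitting the convolution at distance $m^{1/5}$ gives
\begin{equation}\label{conv}
|X|^{-k}*|h|\lec m^{1-k/5}\qquad(k=2,3,4).
\end{equation}
It remains to bound $r|\nb\Gamma*h|$. For $\rho\le r$ there are $\gtrsim(r/\rho)^3$ disjoint copies of the ball $B(X,\rho)\subset\R^5$ under rotations of $y$. So $\int_{B(X,\rho)}|h|\lec\min(\rho^5,m\rho^3r^{-3})$ for all $\rho>0$, and
\[
|\nb\Gamma*h|(X)\lec\int_0^\infty\min(1,mr^{-3}\rho^{-2})\,d\rho\lec m^{1/2}r^{-3/2}.
\]
Together with \eqref{conv}, this gives $r|\nb\Gamma*h|\lec\min(rm^{1/5},m^{1/2}r^{-1/2})\le m^{2/5}$.
\end{proof}

\begin{lem}[Transport of impulse]\label{lem.transport}
Let $\xi_0\in\cC$, $\xi_0\le1$ and $m=\int\xi_0$. Then $\int\xi(t)=m$ and $\cD(\xi(t))\ge\cD(\xi_0)-2\nu mt$. If $\chi=\chi(z,t)$ is smooth and bounded with bounded derivatives, then
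\begin{equation}\label{transport}
\Big|\frac d{dt}\int\chi\xi-\int\big(\partial_t\chi+b[\xi]\,\partial_z\chi\big)\xi\Big|\lec(m+m^{8/5})\,\|\partial_z^2\chi\|_\infty .
\end{equation}
\end{lem}

\begin{proof}
The divergence in $\R^5$ of the drift in \eqref{xi} is $2v^r/r=-2\partial_z\Phi$. Hence
\[
\frac d{dt}\int\chi\xi=\int(\partial_t\chi+v^z\partial_z\chi+\nu\partial_z^2\chi)\,\xi-2\int\chi\,\xi\,\partial_z\Phi .
\]
Since $\partial_z\Gamma=-3z|X|^{-2}\Gamma$, symmetrization turns the last term into
\[
3\iint\big(\chi(z)-\chi(z')\big)\frac{z-z'}{|X-X'|^2}\,\Gamma(X-X')\,\xi(X)\xi(X')\,dX\,dX' .
\]
The choice $\chi=1$ shows that the mass is conserved. In general, replace $\chi(z)-\chi(z')$ by $\partial_z\chi(z)(z-z')$. The error is $\lec\|\partial_z^2\chi\|_\infty\iint|X-X'|^{-2}\xi(X)\xi(X')$, and \eqref{conv} gives \eqref{transport}. Finally, the energy identity and \eqref{dict} give $\frac d{dt}\cD(\xi)=-2\nu\int\xi^2\ge-2\nu m$.
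\end{proof}

Hill's vortex of radius $a$ is $\xi=\one_{\BB(0,a)}$. Inside the ball,
\begin{equation}\label{hill}
\Phi=\frac{a^2}6-\frac{|X|^2}{10},\qquad v^z=\frac{a^2}3-\frac{|X|^2+r^2}5 .
\end{equation}
The means of $|X|^2$ and $r^2$ over the ball are $\frac57a^2$ and $\frac47a^2$. So the means of $\Phi$ and $v^z$ are $\frac2{21}a^2$ and $\frac8{105}a^2$. By isotropy, the mean of the second term in $b$ is $\frac35$ of the mean of $\Phi$. Therefore
\begin{equation}\label{speed}
\frac1{|\BB(0,a)|}\int_{\BB(0,a)}b[\one_{\BB(0,a)}]=\frac8{105}a^2+\frac6{105}a^2=\frac2{15}a^2,
\end{equation}
which is the classical speed of Hill's vortex.

\begin{prop}[Trains of vortices]\label{prop.train}
Let $a_1,\dots,a_N\in[1,2]$, $W_j=\frac2{15}a_j^2$ and $\zeta_j(s)=\zeta_j(0)+W_js$. Suppose that $\zeta_1(s),\dots,\zeta_N(s)$ are distinct for each $s\in[0,\tau]$. For every $\eta>0$ there is $\e>0$ with the following property. If $L\ge1/\e$, $\nu L\le\e$, $\xi_0\in\cC$, $\xi_0\le1$ and
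\[
\Big\|\xi_0-\sum_j\one_{\BB(L\zeta_j(0),a_j)}\Big\|_{L^1}\le\e,
\]
then for every $t\in[0,\tau L]$ there are $z_1(t),\dots,z_N(t)$ with
\begin{equation}\label{train}
\Big\|\xi(t)-\sum_j\one_{\BB(z_j(t),a_j)}\Big\|_{L^1}\le\eta,\qquad\Big|\frac{z_j(t)}L-\zeta_j\Big(\frac tL\Big)\Big|\le\eta .
\end{equation}
\end{prop}

\begin{proof}
It suffices to consider a sequence of solutions satisfying the hypotheses with $\e\to0$, and to prove \eqref{train} with $\eta=o(1)$. All $o(1)$ terms below are uniform in $t$. Put $m_j=|\BB(0,a_j)|$. Let $\gamma\in(0,1]$ be a lower bound for the distances between the $\zeta_j(s)$, $0\le s\le\tau$. Let $\bar b$ be a uniform bound for $|b[\xi]|$, given by Lemma \ref{lem.vel}, and put $h=\gamma/(8\bar b)$.

We assume that \eqref{train} holds with $\eta=o(1)$ at a time $t_0=s_0L$, and prove it on $[t_0,t_0+hL]\cap[0,\tau L]$. Finitely many repetitions, starting from $s_0=0$, then complete the proof. Write $\bar\zeta_j=\zeta_j(s_0)$.

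\emph{Step 1: no impulse is exchanged.} Let $g$ be smooth and nonincreasing, with $g=1$ on $(-\infty,\gamma/16]$ and $g=0$ on $[\gamma/8,\infty)$. Put
\[
\chi(z,t)=g\big(|z/L-\bar\zeta_j|-\bar b\,(t-t_0)/L\big).
\]
Then $\partial_t\chi=\bar b\,|\partial_z\chi|$, so \eqref{transport} gives $\frac d{dt}\int\chi\xi\ge-CL^{-2}$. Thus $\int\chi\xi\ge m_j-o(1)$ on our time interval. On this interval $\chi$ is supported in the slab $\Omega_j=\{|z/L-\bar\zeta_j|\le\gamma/4\}$. The slabs are disjoint and the total mass is $\sum m_j+o(1)$. So the functions $\xi_j=\xi\one_{\Omega_j}$ satisfy
\[
\int\xi_j=m_j+o(1),\qquad\Big\|\xi-\sum_j\xi_j\Big\|_{L^1}=o(1).
\]

\emph{Step 2: each piece is close to a Hill vortex.} The slabs are at distance at least $\gamma L/2$ from one another. Lemma \ref{lem.vel} therefore gives $\cD(\xi)=\sum_j\cD(\xi_j)+o(1)$. In the same way $\cD(\xi_0)=c_H\sum_jm_j^{7/5}+o(1)$. Since $\nu t\le\tau\nu L=o(1)$, Lemma \ref{lem.transport} yields
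\[
\sum_j\cD(\xi_j)\ge c_H\sum_jm_j^{7/5}-o(1).
\]
Now apply \eqref{FL} to each $\xi_j$ and sum. We find that each $\xi_j$ is within $o(1)$ in $L^1$ of the indicator of a ball of radius $a_j$. As $\xi_j$ is even in $y$, the center of this ball is within $o(1)$ of the axis $y=0$. This proves the first part of \eqref{train}, with $|z_j/L-\bar\zeta_j|\le\gamma/4+o(1)$.

\emph{Step 3: the speed.} Take $\chi(z)=\tilde g(z/L-\bar\zeta_j)$, where $\tilde g\in C_c^\infty(-\gamma/2,\gamma/2)$ and $\tilde g(s)=s$ for $|s|\le\gamma/3$. By Step 2,
\[
\int\chi\xi=m_j\big(z_j(t)/L-\bar\zeta_j\big)+o(1),
\]
and this is $o(1)$ at $t=t_0$. By Step 2 and Lemma \ref{lem.vel}, $b[\xi]=b[\one_{\BB(z_j,a_j)}]+o(1)$ uniformly on $\BB(z_j,a_j)$; the other balls contribute $o(1)$ because their distance tends to infinity. Hence \eqref{transport} and \eqref{speed} give
\[
\frac d{dt}\int\chi\xi=\frac1L\big(m_jW_j+o(1)\big).
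\]
Integrating from $t_0$, we obtain $z_j(t)/L=\bar\zeta_j+W_j(t-t_0)/L+o(1)$. This is the second part of \eqref{train}.
\end{proof}

By \eqref{hill}, a Hill vortex of radius $a\ge1$ has $v^z\ge\frac7{30}$ within distance $\frac12$ of its center. In view of Lemma \ref{lem.vel}, there is a universal $\eta_0>0$ with the following property. If $0\le\xi\le1$ satisfies the first inequality in \eqref{train} with $\eta\le\eta_0$, and the $z_j$ are far enough apart in terms of $N$, then
\begin{equation}\label{core}
v^z[\xi]\ge\tfrac15\qquad\text{on each ball }B(z_je_z,\tfrac12)\subset\R^3 .
\end{equation}

\section{Ill-posedness}\label{sec7}

We return to unit viscosity. Let $\cA=\{v[\xi]:\xi\in\cC\}$. This set is invariant under sums, positive multiples, dilations and translations along the axis. For $u_0\in\cA$, let $\Sol(u_0)$ be the global smooth solution of \eqref{NS}. By weak--strong uniqueness \cite{Serrin}, it is the only Leray--Hopf solution with this datum. If $\varphi\in\cC$ and $\varphi\le\one_{\BB(0,2)}$, the formula for $v[\varphi]$ gives
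\begin{equation}\label{decay}
|v[\varphi](x)|\le C(1+|x|)^{-3}
\end{equation}
with a universal constant $C$.

\subsection{Norm inflation}

\begin{lem}[One vortex]\label{lem.one}
There are $\e_0>0$ and $V\in\cA$ satisfying \eqref{decay} with the following property. Let $g\in\cA$ and $\ell>0$. Let $L$ be large enough in terms of $g$ and $\ell$, and let
\[
f(x)=U\,V(x/\ell+Le_z),\qquad U\ell\ge L/\e_0 .
\]
Then $u=\Sol(g+f)$ satisfies $u^z\ge U/5$ on $B_{\ell/2}$ at some time $t\le15L\ell/U$.
\end{lem}

\begin{proof}
Apply Proposition \ref{prop.train} with $N=1$, $a_1=1$, $\zeta_1(0)=-1$, $\tau=15$ and $\eta=\min(\eta_0,1)/6$, and call the resulting constant $\e_0$. Choose $\varphi\in\cC$ with $\varphi\le\one_{\BB(0,1)}$ and $\|\varphi-\one_{\BB(0,1)}\|_{L^1}\le\e_0/2$, and put $V=v[\varphi]$.

The field $U^{-1}u(\ell x,\ell t/U)$ solves the Navier--Stokes equations with viscosity $\nu=1/(U\ell)\le\e_0/L$. If $g=v[\xi_g]$, its datum corresponds to
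\[
\xi_0(y,z)=\varphi(y,z+L)+\ell^2U^{-1}\xi_g(\ell y,\ell z).
\]
As $L\to\infty$ we have $U\to\infty$. So the second term tends to $0$ in $L^1\cap L^\infty$, and its support is eventually disjoint from that of the first. Thus the proposition applies.

The two sets
\[
\Big\{t\in[0,15L]:\ \inf_{\pm z\ge0}\|\xi(t)-\one_{\BB(z,1)}\|_{L^1}\le\eta\Big\}
\]
are closed and cover $[0,15L]$. Both are nonempty, because $\zeta_1(0)=-1$ and $\zeta_1(15)=1$. They therefore have a common point $t$. At that time $\xi(t)$ is within $2\eta$ of $\one_{\BB(z_\pm,1)}$ for some $z_-\le0\le z_+$. The $L^1$ distance between two unit balls is monotone in the distance of their centers, so $\|\xi(t)-\one_{\BB(0,1)}\|_{L^1}\le6\eta$. Now use \eqref{core} and scale back.
\end{proof}

\begin{lem}[Inflation near any datum in $\cA$]\label{lem.inflate}
Let $0<\al\le1$, $\la>2$, $g\in\cA$ and $\delta>0$. There is $f\in\cA$ with $\|f\|_{F^2_{\al,\la}}\le\delta$ and $\curl f=0$ in $B_{1/\delta}$, such that $\|\Sol(g+f)(t)\|_{F^2_{\al,\la}}>1/\delta$ for some $t<\delta$.
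\end{lem}

\begin{proof}
Constants in this proof may depend on $\la$. In both cases below, the support of $\curl f$ moves to infinity as $L\to\infty$.

\emph{Case 1: $\al\la>2$.} Use Lemma \ref{lem.one} with $\ell=1$ and $U=L^\beta$, where $2<2\beta<\min(\al\la,3)$. If $|x|\ge L/2$, then $r_x\gtrsim L^\al$, and we use $\|f\|_{L^2}^2\lec U^2$. If $|x|<L/2$, then $B(x,r_x)\subset B_{3L/4}$, and $\int_{B_{3L/4}}|f|^2\lec U^2L^{-3}$ by \eqref{decay}. Hence
\[
\|f\|^2_{F^2_{\al,\la}}\lec U^2(L^{-\al\la}+L^{-3})\to0\qquad(L\to\infty).
\]
At some time $t\le15L^{1-\beta}\to0$, the norm of the solution is $\gtrsim U\to\infty$.

\emph{Case 2: $\al\la\le2$.} Now $\al<1$. Let $\kappa>0$ and $N$ be chosen below, and set
\[
a_j=(1+j/N)^{1/2},\qquad\zeta_j(0)=-j\quad(1\le j\le N),\qquad\tau=\tfrac{15}2\big(N-\tfrac14\big).
\]
Then $\zeta_j(s)=\frac{2s}{15}-j\big(1-\frac{2s}{15N}\big)$. These points are distinct for $s\le\tau$, and
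\[
\zeta_j(\tau)=N-\frac14-\frac j{4N}.
\]
Let $\e$ be given by Proposition \ref{prop.train} with $\eta=\min(\eta_0,\frac1{16N})$. Choose $\varphi_j\in\cC$ with $\varphi_j\le\one_{\BB(0,a_j)}$ and $\|\varphi_j-\one_{\BB(0,a_j)}\|_{L^1}\le\e/(2N)$. For large $L$ put
\[
R=(8L)^{1/\al},\qquad U=(\kappa L^\la)^{1/2},\qquad f(x)=U\sum_{j=1}^Nv[\varphi_j]\big(x-(R-jL)e_z\big).
\]
Note that $r_x=L$ when $|x|=R$, and that $L/R\to0$ as $L\to\infty$.

We first estimate $f$. If $|x|<R/2$, then \eqref{decay} gives
\[
\int_{B(x,r_x)}|f|^2\lec N^2U^2R^{-3}\lec N^2\kappa R^{\al\la-3}=o(1).
\]
If $|x|\ge R/2$, then $r_x\ge L/2$. If one of the centers $(R-jL)e_z$ lies within $2r_x$ of $x$, then $|x|\le2R$ and $r_x\le2L$. So at most nine centers lie within $2r_x$ of $x$. Each of the other terms of $f$ has norm $\lec UL^{-3/2}$ in $L^2(B(x,r_x))$. Hence $\int_{B(x,r_x)}|f|^2\lec U^2(1+N^2L^{-3})$. Altogether,
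\[
\|f\|^2_{F^2_{\al,\la}}\le C\kappa\qquad\text{for large }L,
\]
with $C$ independent of $N$ and $\kappa$.

Next we estimate $u=\Sol(g+f)$. The field $U^{-1}u(x+Re_z,t/U)$ solves the equations with viscosity $\nu=1/U$, and
\[
\nu L=\kappa^{-1/2}L^{1-\la/2}\to0
\]
because $\la>2$. As in Lemma \ref{lem.one}, the contribution of $g$ to $\xi_0$ is negligible, so Proposition \ref{prop.train} applies for large $L$. Let $t_*=\tau L/U$, which tends to $0$, and let $x_*=(R+NL)e_z$. At time $t_*$ the $N$ vortices are centered within $3L/4$ of $x_*$, at mutual distances at least $L/(8N)$. Since $L\le r_{x_*}\le2L$, \eqref{core} gives
\[
\|u(t_*)\|^2_{F^2_{\al,\la}}\ge r_{x_*}^{-\la}\int_{B(x_*,r_{x_*})}|u(t_*)|^2\ge cNU^2L^{-\la}=cN\kappa ,
\]
with $c>0$ independent of $N$ and $\kappa$. Choose $\kappa$ small, then $N$ large, then $L$ large.
\end{proof}

\subsection{Nonexistence}

To pass from norm inflation to nonexistence, we must exclude solutions that draw energy from spatial infinity.

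\begin{lem}[Uniqueness]\label{lem.unique}
Let $0\le\al\le1$, $0\le\la\le3$ and $\al\la\le2$. If $u\in\cE_{\al,\la}(T)$ is a local energy solution with datum $u_0\in\cA$, then $u=\Sol(u_0)$ on $[0,T)$.
\end{lem}

\begin{proof}
Constants may depend on $\|u\|_{\cE_{\al,\la}(T)}$, but not on $R$ or $R_0$ below. For $R\ge1$ let
\[
Z(R,t)=\sup_{s\le t}\int_{B_R}|u(s)|^2+\int_0^t\!\!\int_{B_R}|\nb u|^2 .
\]
By \eqref{growth}, $Z(R,t)\lec R^3$. Use \eqref{LEI} with a cutoff $\one_{B_R}\le\phi\le\one_{B_{2R}}$, and \eqref{pdec} with $B=B_{2R}$. The Calder\'on--Zygmund inequality gives
\begin{equation}\label{ZR}
Z(R,t)\le2\|u_0\|_{L^2}^2+C\int_0^t\bigg[\int_{B_{2R}}|u|^2+\frac1R\int_{B_{3R}}|u|^3+\int_{B_{2R}}|u|\int_{|y|>2R}\frac{|u|^2}{|y|^4}\bigg]ds .
\end{equation}

Take the cover of Lemma \ref{lem.cover} for $\vr(x)=r_x$. The balls $\cB_i$ which meet $B_{3R}$ lie in $B_{4R}$, and for them $E_i\lec R^{\al\la}\le R^2$. Summing over these balls,
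\begin{align*}
\frac1R\int_{B_{3R}}|u|^3&\lec\frac1R\sum_iE_i^{3/4}H_i^{3/4}\lec\Big(\sum_iE_i\Big)^{1/4}\Big(\sum_iH_i\Big)^{3/4}\\
&\lec\e\int_{B_{4R}}|\nb u|^2+C_\e\int_{B_{4R}}|u|^2
\end{align*}
for any $\e>0$. Since $\int_{B_{2R}}|u|\lec R^3$, the last term in the bracket in \eqref{ZR} is $\lec\sum_{k\ge2}2^{-4k}Z(2^kR,s)$.

Fix $R_0\ge1$ and put $Y(t)=\sup_{R\ge R_0}(R_0/R)^3Z(R,t)$, which is bounded. The above estimates give
\[
Y(t)\le2\|u_0\|_{L^2}^2+C\e Y(t)+C_\e\int_0^tY\,ds .
\]
Taking $\e$ small, we get $Z(R_0,t)\le Y(t)\le4e^{Ct}\|u_0\|_{L^2}^2$. As $R_0$ is arbitrary, $u\in L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^3(\R^3\times(0,T))$. By \eqref{pdec}, $p=R_aR_b(u_au_b)$ up to a function of time. Letting $R\to\infty$ in \eqref{LEI} gives the global energy inequality. So $u$ is a Leray--Hopf solution, and $u=\Sol(u_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.ill}]
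Part (a) is Lemma \ref{lem.inflate} with $g=0$.

Parts (b) and (c) use the same construction, with $(\al,\la)=(1,2)$ in (c). Let $\Sigma(M,T)$ be the set of data which admit a local energy solution with $\|u\|_{\cE_{\al,\la}(T)}\le M$. By Lemma \ref{lem.compact} it is closed in $L^2_\loc$. Let $\mathsf d$ be a translation-invariant metric inducing the topology of $L^2_\loc$.

We will choose times $T_n$ and fields $f_n\in\cA$ inductively, so that $g_n=f_1+\dots+f_n$ satisfies
\begin{equation}\label{bad}
\|\Sol(g_n)(t)\|_{F^2_{\al,\la}}>n\qquad\text{for some }t<T_n .
\end{equation}
By Lemma \ref{lem.unique}, $g_n\notin\Sigma(n,T_n)$, so $d_n=\mathsf d(g_n,\Sigma(n,T_n))>0$. We also require that $\curl f_k=0$ in $B_k$ and
\begin{equation}\label{small}
\mathsf d(f_k,0)\le2^{-k}\min(1,d_1,\dots,d_{k-1}).
\end{equation}
Then $u_0=\sum_kf_k$ converges in $L^2_\loc$. It is divergence-free and has smooth curl, so it is smooth. Moreover $\mathsf d(u_0,g_n)<d_n$, and therefore
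\begin{equation}\label{notin}
u_0\notin\Sigma(n,T_n)\qquad\text{for every }n .
\end{equation}

For (b), take $T_n=1/n$, and obtain $f_n$ from Lemma \ref{lem.inflate} with $g=g_{n-1}$ and $\delta$ sufficiently small. All the requirements are then met, and $\sum\|f_n\|_{F^2_{\al,\la}}$ can be made as small as we wish. In particular $u_0\in\mathring F^2_{\al,\la}$. A solution in $\cE_{\al,\la}(T)$ for some $T>0$ would contradict \eqref{notin} for large $n$.

For (c), fix $\ell>0$ and take $T_n=T=16\e_0\ell^2$. Let $f_n$ be the field of Lemma \ref{lem.one} with $g=g_{n-1}$, $L=L_n\ge2L_{n-1}$ large, and $U=L_n/(\e_0\ell)$. The vortex reaches the origin by time $15\e_0\ell^2$, and $U\to\infty$ as $L_n\to\infty$. So \eqref{bad} holds if $L_n$ is large.

Put $R_n=L_n\ell$. By \eqref{decay}, $\|f_n\|_{L^2}^2\lec U^2\ell^3\lec R_n^2/\ell$, and $|f_n|\lec UL_n^{-3}$ on $B_{R_n/2}$. Hence, with a universal constant,
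\[
\frac1{\rho^2}\int_{B_\rho}|f_n|^2\lec\frac1\ell\min\Big(\frac{R_n^2}{\rho^2},\frac\rho{R_n}\Big)\qquad(\rho>0).
\]
Thus \eqref{small} also holds for large $L_n$, as does $\curl f_n=0$ in $B_n$. Sum the square roots of these bounds over the lacunary sequence $R_n$, and use $B(x,r_x)\subset B_{9r_x}$. This gives $\|u_0\|^2_{F^2_{1,2}}\le C_2/\ell$ with $C_2$ universal. By \eqref{notin} there is no local energy solution in $\cE_{1,2}(T)$. The choice $\ell=C_2/A$ proves (c) with $C_*=16\e_0C_2^2$.
\end{proof}

\end{document}
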